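# How accurately does the order of distances determine a random configuration?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the error of exact ordinal embedding (non-metric multidimensional scaling) for $n$ random points in any fixed dimension $d$. The average error has order $n^{-2}$ for triplet comparisons and $n^{-3}$ for quadruplet comparisons. For triplets, the maximal error has order $(\log n)^{(3d-1)/2}/n^2$ if $d\ge2$, and $(\log n)^{3/2}/n^2$ if $d=1$. This answers questions of Arias-Castro and of Ellenberg and Jain.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be bounded, open and convex. Let $x_1,x_2,\dots$ be independent with law $\mu$, whose density on $\Omega$ lies between two positive constants.

Call $y_1,\dots,y_n\in\mathbb R^d$ **3-compatible** if, for all $i,j,k,l\le n$,
$$|x_i-x_j|<|x_k-x_l|\ \Longrightarrow\ |y_i-y_j|<|y_k-y_l|.$$
Call it **2-compatible** if this holds whenever $k=i$. Thus $\kappa=2$ means triplet comparisons and $\kappa=3$ means quadruplet comparisons. For $1\le p\le\infty$ put
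$$E_{\kappa,p}=\sup_{y\ \kappa\text{-compatible}}\ \inf_{S\text{ similarity}}\Big(\frac1n\sum_i|Sy_i-x_i|^p\Big)^{1/p},$$
with a maximum over $i$ when $p=\infty$.

### Previous results

The problem of estimating this error goes back to Shepard [Sh]. Kleindessner and von Luxburg [KL] proved consistency. To my knowledge, the best known rates are the following.

* Arias-Castro [AC] proved $E_{3,\infty}=O((\log n/n)^{1/d})$. He left open whether this is optimal, even for $d=1$. For triplets he stated the rate $(\log n/n)^{1/(2d)}$ on regular domains.
* Ellenberg and Jain [EJ] proved a bound for $d=1$ that gives $E_{2,\infty}=O(\log^2n/n)$. For uniform points in a cube they observed that $E_{2,\infty}\ge n^{-2-o(1)}$. On the basis of experiments, they suggested that $n^{-2}$ is the true rate in every dimension.

### The result

Put $\gamma=3/2$ if $d=1$, and $\gamma=(3d-1)/2$ if $d\ge2$.

**Theorem.** There are positive constants, depending only on $\Omega$, the density bounds and (for $C_p$) on $p$, such that with probability tending to one:

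* **(a)** $c\,n^{-\kappa}\le E_{\kappa,p}\le C_p\,n^{-\kappa}$ for $\kappa\in\{2,3\}$ and $1\le p<\infty$;
* **(b)** $c\,(\log n)^\gamma n^{-2}\le E_{2,\infty}\le C(\log n)^\gamma n^{-2}$;
* **(c)** $n^{-3}e^{c\sqrt{\log n}}\le E_{3,\infty}\le n^{-3}e^{C\sqrt{\log n}}$.

So the rate suggested in [EJ] is exact for average error, and (b) gives the exact correction for maximal error. Worst-case point sets and algorithms are not considered here.

### Method

Dumont and Le Corff [DL, Corollary 4.4] identify a hidden Markov chain with kernel $c(x)\rho(|x-x'|)$, where $c$ and $\rho$ are unknown. Their idea is that any ambiguity must send spheres to spheres, centres included, and is therefore rigid. On a finite sample, such a kernel with strictly decreasing $\rho$ reveals all triplet comparisons.

We prove a linearised form of the sphere argument that needs no smoothness and tolerates errors (§3). Hypergraph containers transfer it to the sample, far below the spacing between points (§4). This transfer is modelled on the container proof of the random Szemerédi theorem [BMS, ST]. Branching arguments then control the worst point (§§5–7).

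## 2. Notation and tools

Constants $c,C$ may change from line to line, and "w.h.p." means with probability tending to one. Points are *$\rho$-separated* if their mutual distances are at least $\rho$. For $z=(z_0,\dots,z_\kappa)$ let
$$g(z)=|z_0-z_1|-|z_{\kappa-1}-z_\kappa|.$$
When $\kappa=2$, call $z_1$ the *apex*. We use two elementary facts.

**(G1)** The function $g$ is 4-Lipschitz for the norm $\max_a|z_a|$. If $z$ is $\rho$-separated, then $|g(z+u)-g(z)-\nabla g(z)\cdot u|\le C\max_a|u_a|^2/\rho$.

**(G2)** Fix all points but one, in a bounded region. The condition $|g|\le\tau$ confines the last point to a spherical shell of thickness $2\tau$. If that point is an apex, it is confined instead to a slab of width $C\tau/|z_0-z_2|$.

We quote three results.

**Interior consistency** [AC, Theorem 2]. Let $(x_i)$ be dense in $\Omega$, and let $y^{(n)}$ be uniformly bounded 2-compatible configurations. There are similarities $S_n$, with ratio zero allowed, such that $y_i^{(n)}-S_nx_i\to0$ uniformly over the $x_i$, $i\le n$, in any compact subset of $\Omega$.

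**Containers** [BMS, Theorem 2.2]. Given $k,C_0,\zeta>0$, there is $C$ with the following property. Let a $k$-uniform hypergraph have $v$ vertices and $e>0$ edges, and let $0<\sigma<1$. Suppose that for $1\le\ell\le k$, any $\ell$ vertices lie in at most $C_0\sigma^{\ell-1}e/v$ edges. Then every independent set $I$ contains a *fingerprint* $I_0$ with $|I_0|\le C\sigma v$ and $I\subset I_0\cup A(I_0)$. Here $A(I_0)$ depends only on $I_0$ and spans fewer than $\zeta e$ edges.

**Suen's inequality** [J, Theorem 3]. For indicators $I_a$ with dependency graph $\sim$, put $\lambda=\sum_a\mathbb EI_a$, $\Delta=\sum_{\{a,b\}:a\sim b}\mathbb EI_aI_b$ and $\delta=\max_a\sum_{b\sim a}\mathbb EI_b$. Then
$$\mathbb P\Big(\sum_a I_a=0\Big)\le\exp\Big(-\min\Big\{\frac{\lambda^2}{8\Delta},\frac{\lambda}{6\delta},\frac\lambda2\Big\}\Big).$$

**Lemma 1.** Almost surely $E_{3,\infty}\le E_{2,\infty}\to0$.

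*Proof.* Normalise compatible configurations to have diameter one and contain the origin. Every subsequence has a further subsequence along which $S_n\to S$, a similarity of ratio $\lambda\ge0$.

Suppose $x_{i_n}\to x\in\overline\Omega$ and $y^{(n)}_{i_n}\to y$. If $a\in\Omega\setminus\{x\}$ is close to $x$, then $\Omega$ contains points at distances from $a$ slightly above and slightly below $|a-x|$. Comparing with these points gives $|y-Sa|=\lambda|x-a|=|Sx-Sa|$. This holds for an open set of $a$, so $y=Sx$.

Hence $\max_i|y_i^{(n)}-Sx_i|\to0$. The normalisation forces $\lambda>0$, and we apply $S^{-1}$. ∎

## 3. A stable sphere argument

Let $\mathfrak s$ be the space of fields $x\mapsto b+\lambda x+Ax$ with $A$ antisymmetric. Their flows are similarities. For $u:\Omega\to\mathbb R^d$ put
$$L_u(z)=\sum_a\langle\nabla_ag(z),u(z_a)\rangle,\qquad Z_{\rho,w}=\{z\in\Omega^{\kappa+1}\ \rho\text{-separated}:w\le g(z)\le2w\}.$$

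**Lemma 2.** For every $\alpha>0$ there is $\rho>0$ with the following property. If $0<w\le\rho$, $u$ is measurable, $|u|\le1$, and
$$\int_{Z_{\rho,w}}(L_u)_-\,dz\le\rho w,$$
then $\|u-s\|_{L^1(\Omega)}\le\alpha$ for some $s\in\mathfrak s$.

*Proof.* Take a sequence of counterexamples with $\rho\to0$, and suppress its index. Write $D(x,z)=\langle u(z)-u(x),z-x\rangle/|z-x|$.

Fix a ball $Q$ of radius $r_0$ whose fourfold enlargement lies in $\Omega$. Take independent uniform variables $X,X'\in Q$, $R\in(0,r_0)$, $H\in[w,2w]$ and $\Theta,\Theta'\in\mathbb S^{d-1}$, with two exceptions. If $\kappa=2$, set $X'=X$. If also $d=1$, set $\Theta'=-\Theta$. Define
$$z_0=X+(R+H)\Theta',\quad z_1=X,\quad z_{\kappa-1}=X',\quad z_\kappa=X'+R\Theta.$$
Then $g(z)=H$ and $L_u=D_1-D_2$, where $D_1=D(z_1,z_0)$ and $D_2=D(z_{\kappa-1},z_\kappa)$.

On $\{R\ge r\}$ the density of $z$ is at most $C_r/w$. Also, $z$ is $\rho$-separated with probability tending to one. As $|L_u|\le4$, the hypothesis gives $\mathbb E(L_u)_-\to0$. The laws of $(z_1,z_0)$ and $(z_{\kappa-1},z_\kappa)$ differ by $O(w)$ in total variation, so $\mathbb EL_u\to0$. Therefore
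$$\mathbb E|D_1-D_2|\to0.\tag{1}$$

If $(\kappa,d)\ne(2,1)$, then $\mathbb E[\Theta D_1\mid X']=0$. Otherwise it equals $-\mathbb E[\Theta D_2\mid X']+O(w)$. In both cases (1) gives
$$\mathbb E[\Theta D_2\mid X'=x]=\mathbb E[\Theta\Theta^{\mathsf T}u(x+R\Theta)]-u(x)/d\ \longrightarrow\ 0\quad\text{in }L^1(Q).$$
The first term on the right is the convolution of $u$ with a fixed integrable kernel. It is therefore bounded and equicontinuous along the sequence. Cover $\Omega$ by countably many such balls. A subsequence then converges in $L^1(\Omega)$ to a continuous field, again denoted $u$.

Each $z_a$ has bounded density, so (1) passes to the limit. Thus, locally and for small $r$, the value $D(x,x+r\theta)$ does not depend on the unit vector $\theta$. In other words, $u$ sends spheres to spheres to first order.

This property is linear and translation invariant, so mollifications of $u$ share it. For a smooth field,
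$$D(x,x+r\theta)=r\langle\theta,\nabla u(x)\theta\rangle+\tfrac{r^2}2\,\partial_\theta\langle\theta,\nabla u(x)\theta\rangle+O(r^3),$$
where $\partial_\theta$ differentiates in $x$ along $\theta$. The first coefficient is a function $\lambda(x)$. Then $\partial_\theta\lambda$ is both odd in $\theta$ and independent of it, so $\lambda$ is locally constant.

The field $u-\lambda x$ has antisymmetric derivative and is therefore locally affine. Removing the mollification and using connectedness gives $u\in\mathfrak s$, a contradiction. ∎

## 4. Transfer to the sample

**Lemma 3.** For $\alpha\in(0,1)$ there are $\varepsilon\in(0,\alpha)$ and $\eta_0,K,c>0$ with the following property. For each $\eta\in[Kn^{-\kappa},\eta_0]$, with probability at least $1-2e^{-cn}$, every $\kappa$-compatible $y$ satisfying
$$|y_i-x_i|\le\eta\quad\text{for all but }\varepsilon n\text{ indices}$$
admits $s\in\mathfrak s$, with $\|s\|_{L^1}\le\operatorname{vol}\Omega+1$, satisfying
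$$|y_i-x_i-\eta s(x_i)|\le\alpha\eta\quad\text{for all but }\alpha n\text{ indices}.$$

*Proof.* Let $\alpha'$ be a small multiple of $\alpha^2$, and take $\rho$ from Lemma 2 for $\alpha'$. Choose $\varepsilon\le\alpha/8$ small compared with $\rho$. Then choose $\eta_0$ small and $K$ large. Put $w=\varepsilon\eta$ and $Z=Z_{\rho,w}$.

*The hypergraph.* Partition space into cubes of diameter $w/100$. Of these, $N\asymp w^{-d}$ meet $\Omega$. Fix a finite $\varepsilon$-net of the unit ball, whose elements we call colours. The vertices are pairs $(Q,\xi)$ of one of the $N$ cubes and a colour. A set $\{(Q_a,\xi_a)\}_{a=0}^\kappa$ is an edge if some $z\in Z$ with $z_a\in Q_a$ satisfies
$$\sum_a\langle\nabla_ag(z),\xi_a\rangle\le-10\varepsilon.$$

For each $i$ with $|y_i-x_i|\le\eta$, take the cube of $x_i$ and a colour within $\varepsilon$ of $(y_i-x_i)/\eta$. These vertices form an independent set $I$. Indeed, by (G1), an edge would give a tuple of indices with
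$$g(x)\ge0.96w>0,\qquad g(y)\le2w-10w+4.04w+C\eta^2/\rho<0.$$

In this paragraph, constants may depend on $\rho$ and $\varepsilon$. By (G2), any $\ell\le\kappa$ vertices lie in at most $CN^{\kappa+1-\ell}w$ edges. If there are at most $\varepsilon N^{\kappa+1}w$ edges in total, use the whole vertex set as the only container. Otherwise $e/v\asymp N^\kappa w$, and the container theorem applies with $\sigma=w^{-1/\kappa}/N$. Adding the fingerprint to its container adds at most $C\sigma N^{\kappa+1}w$ edges, and $\sigma\to0$ as $\eta_0\to0$. In either case, $I$ lies in a set $A$ spanning at most $2\varepsilon N^{\kappa+1}w$ edges, and $A$ is determined by at most $Cw^{-1/\kappa}$ elements of $I$.

*The shape of a container.* Let $P_A\subset\Omega$ be the part covered by cubes that have a colour in $A$. Suppose that $\mu(\Omega\setminus P_A)\le4\varepsilon$. A *selection* is a field equal to one available colour on each of these cubes, and zero elsewhere.

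By (G2), $\operatorname{vol}Z\le Cw$. The part of $Z$ with a coordinate outside $P_A$ has volume at most $C\varepsilon w$: integrate first over another coordinate that is not an apex. The tuples whose selected vertices form an edge also have volume at most $C\varepsilon w$. These constants do not depend on $\rho$ or $\varepsilon$. Hence every selection satisfies
$$\int_Z(L_u)_-\le C\varepsilon w\le\rho w,$$
and so lies within $\alpha'$ of $\mathfrak s$ in $L^1$.

Fix a selection $u$ and a corresponding $s\in\mathfrak s$. Split the cubes into two classes, each covering a fixed ball in $\Omega$. Given another selection $u'$, use $u$ on the first class and $u'$ on the second. The result is within $\alpha'$ of some $s'\in\mathfrak s$. Equivalence of norms on $\mathfrak s$ gives $\|s-s'\|_1\le C\alpha'$. Repeating with the classes exchanged, we obtain $\|u'-s\|_1\le C\alpha'$.

Now let $u'$ choose, on each cube, the available colour farthest from $u$. Every colour available at $x$ is within $|u'(x)-u(x)|+|u(x)-s(x)|$ of $s(x)$. Let $X_A$ be the set of $x$ at which some available colour is more than $\alpha/2$ from $s(x)$. By Markov's inequality, $\mu(X_A)\le C\alpha'/\alpha\le\alpha/4$.

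*Sampling.* The container is determined by a set $J$ of at most $Cw^{-1/\kappa}\le C'K^{-1/\kappa}n$ indices, their colours and their positions. For large $K$ we have $|J|\le\varepsilon n$, and there are at most $e^{\varepsilon^2n}$ choices of indices and colours.

For each choice, condition on $(x_j)_{j\in J}$ and apply Hoeffding's inequality to the other points. With probability at least $1-2e^{-\varepsilon^2n}$, simultaneously for all choices:

* at least $\frac n2\mu(\Omega\setminus P_A)-\varepsilon n$ of the other points lie outside $P_A$;
* at most $(\alpha/4+\varepsilon)n$ of them lie in $X_A$, whenever $X_A$ is defined.

For the container of $I$, at most $\varepsilon n$ points lie outside $P_A$. Thus $\mu(\Omega\setminus P_A)\le4\varepsilon$. All but $(3\varepsilon+\alpha/4)n$ indices then satisfy $|y_i-x_i-\eta s(x_i)|\le(\varepsilon+\alpha/2)\eta$. ∎

## 5. A tail bound for the errors

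Call a point set *spread* if each point has at most four others within distance $n^{-5/(4d)}$. The sample is spread with probability $1-O(n^{-1/4})$. In the union bounds of §§5–6 we count only spread subsets.

**Lemma 4.** Let $B\subset W\subset\{1,\dots,n\}$ with $|W|\le n/2$, and condition on spread positions $(x_i)_{i\in W}$. Let $\tau\le n^{-3/2}$, $n^{-1/5}\le q\le1$ and $0<\rho\le1$. Suppose the sets $U_i\subset\Omega^\kappa$, $i\in B$, are determined by these positions and satisfy:

1. $\operatorname{vol}U_i\ge q\tau$;
2. every section of $U_i$ obtained by fixing all points but one has volume at most $C\tau/\rho$;
3. $\operatorname{vol}(U_i\cap U_j)\le C\tau^2/|x_i-x_j|$ for $i\ne j$.

Then, for large $n$, the probability that no tuple of distinct sample points outside $W$ lies in $\bigcup_iU_i$ is at most
$$\exp\big(-c\min\{|B|q\tau n^\kappa,\ q\rho n\}\big).$$

*Proof.* Keeping at least a fifth of $B$, assume it is $n^{-5/(4d)}$-separated. By packing,
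$$\sum_{j\in B\setminus\{i\}}|x_i-x_j|^{-1}\le Cn^{5/(4d)}\sum_{k\le n}k^{-1/d}\le Cn^{5/4}\log n=o(q/\tau).$$
So $U=\bigcup_iU_i$ has volume at least $|B|q\tau/2$.

Take $\kappa$ disjoint groups of $\lfloor n/(2\kappa)\rfloor$ indices outside $W$. For each tuple with one index from each group, consider the indicator that its points lie in $U$. Join tuples that share an index. Then $\lambda\ge c|B|q\tau n^\kappa$ and $\delta\le C\lambda/n$. By condition 2, $\Delta\le C\lambda n^{\kappa-1}|B|\tau/\rho$. Apply Suen's inequality. ∎

Condition 3 holds whenever $|g(x_i,z)|\le\tau$ on each $U_i$. Indeed, on $U_i\cap U_j$ we have $\big||x_i-z_1|-|x_j-z_1|\big|\le2\tau$, and (G2) applies to $z_\kappa$ and then to $z_1$.

### Witnesses

For a unit vector $v$, let $U(x,v,\tau)$ consist of those $(z_1,\dots,z_\kappa)\in\Omega^\kappa$, all at distance at least $\rho_0$ from $\partial\Omega$, for which $z=(x,z_1,\dots,z_\kappa)$ is $\rho_0$-separated and
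$$0<|g(z)|\le\tau,\qquad\operatorname{sign}(g(z))\,\langle\nabla_0g(z),v\rangle\le-2\rho_0.$$

For a sufficiently small constant $\rho_0$, this set has volume $\asymp\tau$, uniformly in $x$, $v$ and small $\tau$. The upper bound is (G2). For the lower bound, fix $x\in\overline\Omega$ and $v$. Choose $z_1\in\Omega$ near $x$ with $\langle x-z_1,v\rangle\ne0$. Complete it by interior points to a tuple of distinct points with $g=0$. For all nearby $(x,v)$, we may vary $z_1,\dots,z_{\kappa-1}$ in small balls and put $z_\kappa$ in a piece of shell of thickness $\tau$, on the side giving the required sign. Compactness gives uniformity.

Fix a finite $\rho_0$-net $\mathcal V$ of the unit sphere and put $\Lambda=6/\rho_0$. A tuple of sample points in $U(x_i,v,\tau)$ is a *witness* for $(i,v)$.

Let $y$ be compatible and write $u_i=y_i-x_i$. Suppose $\Lambda\tau\le|u_i|\le\rho_0^2/2$, and let $v\in\mathcal V$ be nearest to $u_i/|u_i|$. For any witness, compatibility gives
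$$0<\tau-\rho_0|u_i|+\frac{|u_i|^2}{2\rho_0}+3\max_{j\text{ in the witness}}|u_j|.$$
Therefore
$$\text{every witness for }(i,v)\text{ contains some }j\text{ with }|u_j|>|u_i|/\Lambda.\tag{2}$$

Write $F(t)=n^{-1}\#\{i:|u_i|>t\}$.

**Lemma 5.** There is $\varepsilon_1>0$ such that w.h.p. the following holds. For every compatible $y$ with $\max_i|u_i|\le\rho_0^2/2$, and every $t\ge n^{-\kappa}$ with $0<F(t)\le\varepsilon_1$,
$$F(\Lambda t)\le\frac{C\,F(t)\log(e/F(t))}{\min\{tn^\kappa,\sqrt n\}}.\tag{3}$$

*Proof.* Let $T\in[1,\sqrt n]$ be a power of two and put $\tau=Tn^{-\kappa}$. For $1\le k\le\varepsilon_1n$, there are at most $\exp(Ck\log(en/k))$ choices of a $k$-set $W$, a subset $B$ and directions $(v_i)_{i\in B}$ in $\mathcal V$.

Suppose $|B|T\ge C_1k\log(en/k)$. By Lemma 4, the probability that no $(i,v_i)$ has a witness outside $W$ is at most $\exp(-c\min\{|B|T,n\})$. For large $C_1$ and small $\varepsilon_1$, the sum over all choices is at most $\sum_T\sum_k(en/k)^{-k}=o(1)$.

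Now take the largest $T\le\min\{tn^\kappa,\sqrt n\}$, with $W=\{i:|u_i|>t\}$ and $B=\{i:|u_i|>\Lambda t\}$. By (2), no member of $B$ has a witness outside $W$. So $|B|T<C_1k\log(en/k)$ with $k=|W|$, which is (3). ∎

**Proposition 6.** There is $K$ such that w.h.p. every $\kappa$-compatible configuration satisfies, after a similarity,
$$F(K\Lambda^kn^{-\kappa})\le e^{-k^2/4}\qquad(k=0,1,2,\dots).\tag{4}$$

*Proof.* Apply Lemma 3 with $\alpha=\min\{\varepsilon_1,1/(4\Lambda)\}$ at all $O(\log n)$ scales $\eta=2^{-j}\eta_0\ge Kn^{-\kappa}$. We may decrease $\eta_0$ and increase $K$. By Lemma 1, we may start with $\max_i|u_i|\le\eta_0$.

Suppose $F(\eta)\le\varepsilon$. Apply to $y$ the flow of $-s$ for time $\eta$, with $s$ from Lemma 3. This moves each point by at most $C\eta$. Afterwards all but $\alpha n$ errors are at most $\alpha\eta+C\eta^2\le2\alpha\eta$. By (3),
$$F(\eta/2)\le C/\min\{2\alpha K,\sqrt n\}\le\varepsilon.$$
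The total movement over all steps is at most $C\eta_0$, so Lemma 5 remains applicable throughout. We end with $F(Kn^{-\kappa})\le\varepsilon_1$.

Now (4) is trivial for $k=0$. It follows inductively from (3) while $K\Lambda^k\le\sqrt n$, because
$$\frac{C(1+k^2/4)\,e^{-k^2/4}}{K\Lambda^k}\le e^{-(k+1)^2/4}$$
for large $K$. This range includes the first integer $k>2\sqrt{\log n}$. There $F<1/n$, so $F=0$ from that point on. ∎

Summing (4) proves the upper bound in (a). It also gives $\max_i|u_i|\le n^{-\kappa}e^{C\sqrt{\log n}}$, which proves the upper bound in (c).

## 6. The upper bound in (b)

Let $\kappa=2$, align $y$ as in Proposition 6, and put $M=\max_i|u_i|\le n^{-2+o(1)}$. For a small constant $\theta$ and a large constant $K_1$, set
$$h=\theta/\log n,\qquad\tau=K_1h^{1-\gamma}n^{-2},\qquad m=\lceil\log n\rceil,\qquad\rho_1=\rho_0/4.$$
Suppose $M\ge\tau/h$. We will find so many errors comparable to $M$ that (4) fails. The constants $c,C$ below do not depend on $\theta$ or $K_1$.

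### Seeds

For a large constant $K_0$, w.h.p. every $(i,v)$ with $v\in\mathcal V$ has $m$ disjoint witnesses at tolerance $K_0m/n^2$. Indeed, the expected number of disjoint families of size $k$ is at most $(CK_0m)^k/k!$. By Lemma 4, each is maximal with conditional probability at most $e^{-cK_0m}$. Summing over $i$, $v$ and $k<m$ gives at most $Cn(eCK_0)^me^{-cK_0m}=o(1)$.

Apply this to an index of error $M$, called the root. Since $\gamma>1$, (2) applies. We obtain $m$ *seeds* $j$, at distance at least $\rho_0$ from $\partial\Omega$, with directions $v_j\in\mathcal V$ such that $\langle v_j,u_j\rangle\ge M/(2\Lambda)$.

We grow a forest from the seeds. Each node $i$ carries a unit vector $v_i$. If $x_*$ is the position of its seed, its potential is
$$\Phi_i=\langle v_i,u_i\rangle-M|x_i-x_*|^2/\rho_1^2.$$
Positive potential implies $|x_i-x_*|<\rho_1$, so the ball of radius $3\rho_1$ about $x_i$ lies in $\Omega$.

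### Fine witnesses

For each such node we define a set $U_i\subset\Omega^2$ of volume $\asymp h^{\gamma-1}\tau=K_1/n^2$. Every pair of sample points in $U_i$, called a *fine witness*, will contain a child $k$ with
$$\Phi_k\ge\Phi_i-ChM.\tag{5}$$

*Case $d\ge2$.* Fix a measurable choice of orthonormal basis of $v^\perp$ for each unit vector $v$. Label $i$ also by a closed orthant of $v_i^\perp$ containing the projection of $u_i$. Write $a=(x_i-z_1)/|x_i-z_1|$. Let $U_i$ consist of the pairs for which the projection of $a$ lies in that orthant and
$$\rho_1\le|x_i-z_1|\le2\rho_1,\quad|a-v_i|\le\sqrt h,\quad\tfrac h2\le|z_2-x_i|\le h,\quad-\tau\le g(x_i,z_1,z_2)<0.$$
Its volume is $\asymp h^{(d-1)/2}\cdot h^{d-1}\tau$, as required. The orthant condition gives $\langle a,u_i\rangle\ge\langle v_i,u_i\rangle-hM$.

If $(x_j,x_k)\in U_i$, then $|y_i-y_j|<|y_k-y_j|$. The direction of $x_k-x_j$ is within $Ch$ of $a$. Expanding both distances gives
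$$\langle a,u_k\rangle\ge\langle a,u_i\rangle-\tau-ChM-CM^2.$$
So (5) holds with $v_k=a$.

*Case $d=1$.* Let
$$U_i=\{(z,z'):\sqrt h\le x_i-z\le2\sqrt h,\ \ 0<v_i(z+z'-2x_i)\le\tau\}.$$
Its volume is $\sqrt h\,\tau$. Let $(x_j,x_k)\in U_i$ and set $v_j=v_k=v_i$. Since $M\ll\sqrt h$, the three points keep their order, and compatibility gives $v_i(u_j+u_k)\ge2v_iu_i-\tau$. Also
$$(x_j-x_*)^2+(x_k-x_*)^2-2(x_i-x_*)^2\le Ch.$$
So one of $j,k$ satisfies (5).

In both cases Lemma 4 applies with $q=ch^{\gamma-1}$ and $\rho=h$. For condition 3 when $d=1$, note that $U_i\cap U_j$ is empty unless $|x_i-x_j|\le\tau$.

### Doubling

Grow the forest in rounds. Let $B$ be its node set at the start of a round, and put $b=|B|$. Repeatedly choose a fine witness of a member of $B$, disjoint from the root and from all witnesses already chosen, and add its child. End the round when there are $2b$ nodes.

There are at most $\log_2n$ rounds. For small $\theta$, (5) therefore keeps every potential at least $M/(4\Lambda)$.

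We claim that w.h.p., for every $y$, no round with $b\le h^\gamma n/K_1$ gets stuck. A stuck round leaves a record consisting of:

* the root, its direction, its $m$ witnesses and the labelled seeds;
* an ordered forest on the seeds, with $k<2b-m$ further nodes;
* for each further node, its fine witness and a bounded amount of extra data (the orthant, or which member is the child);
* the subset $B$.

The sets $U_i$ are determined by this record and the positions of its indices, without reference to $y$.

There are at most $8^{m+k}$ choices of forest shape and of $B$. Integrating from the leaves, each fine witness contributes a factor at most $CK_1$ to the expected number of records. This expected number is thus at most
$$Cn\,\frac{(CK_0m)^m}{m!}\sum_{k<2b-m}8^{m+k}(CK_1)^k\le(C'K_1)^{2b},$$
where we used $b\ge m\ge\log n$.

Given the positions in a record, Lemma 4 bounds the probability of being stuck by $e^{-cK_1b}$. For large $K_1$ we have $\sum_{b\ge m}(C'K_1)^{2b}e^{-cK_1b}=o(1)$. This proves the claim.

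Consequently $F(M/(5\Lambda))\ge h^\gamma/K_1$. But $Mn^2\ge\log n$, so (4) bounds the left side by $\exp(-c(\log\log n)^2)$. This is a contradiction for large $n$. Hence $M<K_1h^{-\gamma}n^{-2}$. ∎

## 7. Lower bounds

We use the following *forms* $G$, evaluated at distinct points.

* For $d\ge2$: $|z_0-z_1|$, the three-point function $g$, and, if $\kappa=3$, the four-point function $g$.
* For $d=1$: $z_0-z_1$, $z_0-2z_1+z_2$, and, if $\kappa=3$, $z_0-z_1-z_2+z_3$.

Preserving the signs of all forms ensures $\kappa$-compatibility. For $d=1$ this follows by factoring differences of squared distances.

A *tie* is an instance of a form with $|G|\le\tau$, taken up to the symmetries of $|G|$. It is *full* if it has $\kappa+1$ points. Displacements smaller than $\tau/4$ can change only the signs of ties. Given the other points, each point of a tie lies in a set of volume $O(\tau)$. The only exception is an apex when $d\ge2$, for which (G2) applies.

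### 7.1 The lower bound in (a)

Take $\tau=c_0n^{-\kappa}$. The expected number of ties that are not full is $O(1)$. The number of point sets supporting a full tie has mean at most $Cc_0n$.

Its variance is $O(n)$. Indeed, two distinct overlapping sets both support ties with probability $O(\tau^2)$, by integrating first over an unshared point. The exception is two triplets differing only in their apex, with $d\ge2$. That case has probability at most $C\,\mathbb E\min\{1,\tau/|x_1-x_2|\}^2=O(\tau^{3/2})$, and there are $O(n^4)$ such pairs.

So for small $c_0$, w.h.p. the set $I$ of indices in no tie has size at least $n/2$. Take a vertex $\phi$ of the polytope
$$\Big\{\phi\in[-1,1]^I:\sum\phi_i=0,\ \sum\phi_ix_i=0\Big\}.$$
All but at most $d+1$ of its entries are $\pm1$. Extend it by zero, fix a unit vector $v$, and put $y_i=x_i+\tau\phi_iv/5$. This configuration is compatible.

For a similarity $S$ of ratio $\lambda$,
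$$\sum_i|Sy_i-x_i|\ge\Big|\sum_i\phi_i(Sy_i-x_i)\Big|=\frac{\lambda\tau}5\sum_i\phi_i^2\ge c\lambda\tau n.$$
If $\lambda<1/2$, the average error is at least a constant, since w.h.p. the average of $|x_i-x_j|$ is. Thus $E_{\kappa,p}\ge E_{\kappa,1}\ge cn^{-\kappa}$. ∎

### 7.2 Repairing one tie

For (b) and (c), we move one point and repair the affected ties recursively. A strictly convex weight makes the repairs die out. Put $\chi(x)=1+\varepsilon_2|x|^2$, with $\varepsilon_2>0$ small enough that $\chi\le2$ on $\Omega$.

Fix a point $p\in\Omega$ and a unit vector $v$. For a full tie $e$ containing $p$, put
$$\Gamma_e=\sum_{q\in e\setminus\{p\}}\chi(q)|\nabla_qG|\le6.$$

**Lemma 7.** For small $\varepsilon_2$, there are defects $\delta_e\in[0,1/2]$ such that
$$\chi(p)|\langle\nabla_pG,v\rangle|\le(1-\delta_e)\Gamma_e+C\tau.\tag{6}$$
If $\kappa=3$, then $\delta_e=1/3$. If $\kappa=2$, then for all $h,s>0$ the positions of the other two points satisfy
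$$\operatorname{vol}\{\delta_e\le h,\ |G|\le s\}\le Csh^{\gamma-1}.\tag{7}$$

*Proof.* Suppose $\kappa=3$, or $d=1$ and $p$ is not the apex. Then $\Gamma_e\ge3$, the left side of (6) is at most 2, and $\delta_e=1/3$ works.

If $d=1$ and $p$ is the apex, then $\Gamma_e\ge2\chi(p)+\varepsilon_2|z_0-p|^2-C\tau$. Take $\delta_e=c|z_0-p|^2$. The volume in (7) is at most $Cs\sqrt h$.

Now let $d\ge2$. Let $a,a'$ be the directions of $z_0-z_1$ and $z_2-z_1$. The three gradients are $a$, $a'-a$ and $-a'$. It suffices to check (7) for $h\le1$.

Suppose $p=z_0$. Since $|\chi(z_0)-\chi(z_2)|\le C\varepsilon_2(|a-a'|+\tau)$,
$$\Gamma_e-\chi(p)|\langle a,v\rangle|\ge\tfrac12|a-a'|+1-|\langle a,v\rangle|-C\tau.$$
Take $\delta_e=c(|a-a'|+1-|\langle a,v\rangle|)$. Polar coordinates bound the volume by $Ch^{(d-1)/2}\cdot sh^{d-1}$. The case $p=z_2$ is symmetric.

Suppose $p=z_1$. Put $r=|z_0-p|$, $\varphi=|a+a'|$ and $\psi=2-|\langle a,v\rangle|-|\langle a',v\rangle|$. Averaging the bounds $2-\varphi^2/4$ and $2-\psi$ gives
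$$|\langle a-a',v\rangle|\le2-\varphi^2/8-\psi/2.$$
Also $\Gamma_e\ge2\chi(p)-C\varepsilon_2r\varphi+\varepsilon_2r^2-C\tau$. For small $\varepsilon_2$ we may therefore take $\delta_e=c(\psi+r^2)$. The volume is at most $Csh^{d/2}h^{d-1}\le Csh^{\gamma-1}$. ∎

For a small constant $c_0$, set
$$T=\begin{cases}c_0(\log n)^\gamma,&\kappa=2,\\ e^{c_0\sqrt{\log n}},&\kappa=3,\end{cases}\qquad t_0=Tn^{-\kappa},\quad\tau=9t_0,\quad\rho=n^{-1/10},\quad m=n^{1/100}.$$

Suppose $p$ has *amplitude* $t\le t_0$ and displacement $u_p$, with $|u_p|\le t\chi(p)$. Let $v$ be the direction of $u_p$, arbitrary if $u_p=0$. Let $e\ni p$ be a $\rho$-separated full tie with $|G|\ge\rho\tau$. Give its other points the amplitude
$$t'=\big(t(1-\delta_e)-|G|/12\big)_+.\tag{8}$$
Move each of them by $u_q=\beta\chi(q)\nabla_qG/|\nabla_qG|$. Choose the common $\beta\in[-t',t']$ to minimise the absolute linear change of $G$.

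By (6), that linear change is at most $|G|/2+C\tau^2$. The remainder is at most $C\tau^2/\rho=o(|G|)$. So this repair preserves the sign of $G$.

### 7.3 The exploration

Let $N$ be an independent Poisson variable with mean $2n$. Work with $x_1$ and the Poisson process $\{x_2,\dots,x_{N+1}\}$. W.h.p. these contain the original sample, and compatibility passes to subsets.

Start with the revealed set $R=\{x_1\}$. Give $x_1$ amplitude $t_0$ and a displacement of length $t_0$. At each step, process the oldest unprocessed point $p\in R$ of positive amplitude, by revealing all points in ties containing $p$.

Call a full tie consisting of $p$ and $\kappa$ new points a *branch*. The step is *clean* if:

* the enlarged set $R$ is $\rho$-separated;
* every tie within it that contains a new point is a branch with $|G|\ge\rho\tau$;
* distinct branches meet only in $p$.

After a clean step, repair each branch as in §7.2. Declare failure at an unclean step, or when $|R|>m$.

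If the exploration ends without failure, every tie containing a moved point is a repaired branch. All displacements are at most $2t_0<\tau/4$. The resulting configuration is therefore compatible.

Given the history, the unrevealed points form a Poisson process conditioned to create no tie with a processed point. This event is preserved by deleting points. By the Mecke formula, the conditional expected number of $k$-tuples of distinct unrevealed points in a set $U$ is therefore at most $(Cn)^k\operatorname{vol}U$. All estimates below use this bound.

### 7.4 Unclean steps are unlikely

There are four possibilities. In this subsection $R$ denotes the set before the step.

**1. A tie contains $p$ and between $1$ and $\kappa-1$ new points.** The expected number is at most $Cm^2n^{\kappa-1}\tau/\rho$.

**2. A branch has $|G|<\rho\tau$, or has a new point within $\rho$ of $R$ or of another of its points.** The expected number is at most $CmT\rho$. To see this, we check that each specified close pair restricts the branch to volume $C\tau\rho$.

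If some new point outside the pair is confined to volume $C\tau$, integrate over it first. This covers $\kappa=3$. In the remaining cases with $d\ge2$, the pair contains a new point that is not the apex. That point lies in a shell intersected with a ball of radius $\rho$, of volume at most $C\tau\rho^{d-1}$. In the remaining case with $d=1$, the two new points are close to each other, which forces both within $C\rho$ of $p$.

**3. Two branches interfere.** The expected number of pairs of $\rho$-separated branches with different point sets that share a new point is at most $Cn^{2\kappa-1}\tau^2/\rho$. For pairs with disjoint sets of new points that come within $\rho$ of each other, it is at most $CT^2\rho$, as in case 2.

**4. None of the above occurs, but there is an extra tie.** Then some branch $e$ shares a new point with another tie $e'$ inside the enlarged set, which is $\rho$-separated. Fix all points except the new points of $e$. We claim that the two ties restrict these to volume
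$$C\tau\sqrt{\tau/\rho}.\tag{9}$$

If $e'$ omits a new point of $e$, integrate over that point and then over a shared one. This gives $C\tau^2/\rho^2$, which suffices. Otherwise $e'$ contains all new points of $e$ and at most one further point $q$.

For $d=1$, the two forms have linearly independent parts in the new variables, giving volume $C\tau^2$. Indeed, the coefficients of each form sum to zero. Proportional parts would therefore force $|p-q|\le C\tau$, hence $q=p$ and $e'=e$.

For $d\ge2$, choose a new point $z$ of $e$: one that is not the apex if $\kappa=2$, and the one paired with $p$ if $\kappa=3$. The tie $e$ confines $z$ to a shell, and $e'$ confines it to a shell or slab. Unless these are concentric shells, their intersection lies in a slab of width $C\tau/\rho$. A sphere of bounded radius meets such a slab in area at most $C\sqrt{\tau/\rho}$, giving (9).

If the shells are concentric, then $e'\ne e$ forces $\kappa=2$ and $q\ne p$, and the common centre is the other new point $z'$. Then $\big||z'-p|-|z'-q|\big|\le2\tau$, and (G2) gives volume $C\tau^2/\rho$. This proves (9).

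The tie $e'$ uses at most three points of $R$, and new points from at most four branches with disjoint sets of new points. So case 4 has probability at most $Cm^3T^4\sqrt{\tau/\rho}$.

Since $T=n^{o(1)}$, each step is unclean with conditional probability at most $n^{-0.08}$. There are at most $m$ steps, so w.h.p. all are clean.

### 7.5 The exploration stays small

*Triplets.* Put $V(t)=\exp(B(n^2t)^{1/\gamma})$, where $B$ is a large constant. Consider a processed point of amplitude $t$, and write $X=n^2t$. For a branch with $t'>0$, let $\omega=n^2(t-t')X^{1/\gamma-1}$.

By (8), $\omega\le a$ implies
$$\delta_e\le aX^{-1/\gamma},\qquad n^2|G|\le12aX^{1-1/\gamma}.$$
By (7), the expected number of such branches is at most $Ca^\gamma$. Concavity gives $V(t')\le V(t)e^{-B\omega/\gamma}$. Thus the expected sum of $V$ over children of positive amplitude is at most $CB^{-\gamma}V(t)\le V(t)/2$.

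As $V\ge1$, the expected number of processed points is at most $2V(t_0)=2n^{Bc_0^{1/\gamma}}$.

*Quadruplets.* Amplitudes in generation $j$ are at most $(2/3)^jt_0$. By (8), a point in that generation has on average at most $CT(2/3)^j$ children of positive amplitude. The expected number of processed points is at most
$$\sum_{k\ge0}\prod_{j<k}CT(2/3)^j\le e^{C\log^2T}=n^{Cc_0^2}.$$

In both cases, the branches at one step contribute at most $CT$ points in expectation. For small $c_0$, the expected number of points revealed in clean steps is thus at most $n^{1/200}$. By Markov's inequality and §7.4, w.h.p. the exploration ends without failure.

We have built a compatible configuration that moves $x_1$ by $t_0$ and moves at most $m$ points in total. Fix $d+1$ small balls around the vertices of a nondegenerate simplex in $\Omega$. W.h.p. each contains an unmoved point of the original sample.

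If $\max_i|Sy_i-x_i|=\epsilon$, then the affine map $S$ is within $\epsilon$ of the identity at these points. It is therefore within $C\epsilon$ of the identity on a neighbourhood of $\overline\Omega$. Hence $t_0=|y_1-x_1|\le C\epsilon$, so $E_{\kappa,\infty}\ge cTn^{-\kappa}$. This proves the lower bounds in (b) and (c), and completes the proof of the theorem. ∎
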